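\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\setlist[enumerate]{label=\textnormal{(\alph*)},topsep=3pt,parsep=0pt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bas}{\mathbf{e}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\FS}{\overline{FS}}
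\newcommand{\wt}{\widetilde}

\title{Bidirected graphs, unit forms and the Prym map\\ to the Igusa compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Prym map is a rational map from the space of admissible double covers to any toroidal compactification of $A_g$. We study its indeterminacy locus for the Igusa (central cone) compactification, by realizing certain unit forms as incidence forms of bidirected graphs. There are three main results. First, we determine the indecomposable covers at which the map is regular. Apart from root configurations of types $\E_6,\E_7,\E_8$, they are those whose graph can be drawn on one of eight surfaces with a double cover, subject in one case to a congruence modulo $8$. Second, for arbitrary covers regularity is NP-complete. So, unless $\mathrm{NP}=\mathrm{coNP}$, the locus has no description of the kind that Vologodsky gave for the second Voronoi compactification. Third, we compute the locus for $g\le5$, the range in which the Prym map is dominant. For $g=5$ it consists of two Friedman--Smith loci and one isolated point, given by the Petersen graph.
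\end{abstract}

\section{Introduction}\label{sec:intro}

The Prym map sends a connected \'etale double cover $\wt C\to C$ of a smooth complex curve of genus $g+1$ to a principally polarized abelian variety of dimension $g$. It is dominant for $g\le5$, and it is a basic tool in the study of $A_g$. For every toroidal compactification $\overline A_g$ it gives a rational map
\begin{equation}\label{eq:prym}
\overline R_{g+1}\dashrightarrow\overline A_g
\end{equation}
on Beauville's space of admissible double covers \cite{Be}. Friedman and Smith \cite{FS} found that this map is not a morphism, which raised the problem of describing its \textbf{indeterminacy locus}. Their examples form the strata $FS_n$, in which $\wt C$ consists of two smooth invariant curves meeting in $n$ pairs of conjugate points.

There are three classical choices for $\overline A_g$. For the second Voronoi compactification the indeterminacy locus is $\bigcup_{n\ge2}\FS_n$, by Alexeev--Birkenhake--Hulek \cite{ABH} and Vologodsky \cite{Vol}; see Zakharov \cite{Za} for a resolution when $g=3$. For the perfect cone compactification we refer to Casalaina-Martin, Grushevsky, Hulek and Laza \cite[Section 7]{CGHL}. Our subject is the third choice, the normalized blow-up of the Satake compactification along its boundary \cite{Ig}. It is called the \textbf{Igusa} or central cone compactification, and we denote the corresponding indeterminacy locus of \eqref{eq:prym} by $\Ind_g$.

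For the Torelli map this case is understood. Alexeev and Brunyate \cite{AB} related it to embeddings of graphs in the projective plane, and disproved a conjecture of Namikawa; see also \cite{A+}. For the Prym map, \cite{CGHL} gives a criterion in terms of the existence of an integral quadratic form (Theorem~\ref{T:crit} below), and the appendix to that paper by Dutour Sikiri\'c treats the strata $FS_n$. We know of no earlier geometric description of $\Ind_g$ for any $g\ge5$.

We approach the problem with the method of Jim\'enez Gonz\'alez and Mr\'oz \cite{JM}. They realize the non-negative unit forms of Dynkin types $\A$ and $\D$ as incidence forms of bidirected graphs, and describe their radicals by walks. We use the second fact to encode a cover by a bidirected graph $\B$ with a set $W$ of \textbf{marked} vertices, coming from the invariant components of $\wt C$. This graph determines a lattice $L$ with primitive vectors $\ell_e$, one for each node with non-trivial monodromy. We use the first fact to turn the required quadratic form into a second bidirected graph, which turns out to be dual to $\B$ on a surface.

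Elementary operations make $\B$ \textbf{reduced} without changing the problem, and $\B$ is \textbf{indecomposable} if the $\ell_e$ do not split into two families with independent spans (Section~\ref{sec:trans}). A \textbf{drawing} of $\B$ on a surface $S$ with a class $\tau\in H^1(S,\Z/2)$ is a cellular embedding in which marked ends lie on the boundary and $\tau$ records the signs of cycles (Definition~\ref{D:draw}). When $|W|=2$, a face is \textbf{odd} if it runs from one marked vertex to the other. We write $w_1$ for the orientation class of $S$.

\begin{theoremA}
Consider an admissible cover whose graph $\B$ is reduced and indecomposable, with $L$ of rank $r\ge1$. The cover lies outside $\Ind_g$ if and only if one of the following holds.
\begin{enumerate}
\item $W=\emptyset$, and $\B$ has a drawing on the projective plane or the torus with $\tau\ne0$, or on the Klein bottle with $\tau\ne0,w_1$; or $\B$ is a pinch of a quiver that has a drawing on the sphere or the projective plane with $\tau=0$.
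\item $|W|=1$, and $\B$ has a drawing on the disc, on the annulus with $\tau\ne0$, or on the M\"obius band with $\tau=0$.
\item $|W|=2$, and $\B$ has a drawing as in \textnormal{(b)} in which the number of odd faces is divisible by $8$. Moreover, either all faces are odd, or $S$ is the disc, exactly one face is not odd, and some odd face has no arrow in common with it.
\item $r\in\{6,7,8\}$, and some isomorphism from $L$ onto the root lattice $\E_r$ takes the $\ell_e$ to a generating set of roots.
\end{enumerate}
\end{theoremA}

This is proved in subsection~\ref{sub:A}. It settles the problem for all covers with $|W|\le1$, see Corollary~\ref{C:blocks}. For larger $W$ the indecomposable parts of a cover interact, and the second main result shows that this interaction admits no simple description. Its proof is in subsection~\ref{sub:B}.

\begin{theoremB}
Deciding from its dual graph whether an admissible cover lies outside $\Ind_g$ is NP-complete. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, there is no family of dual graphs, recognizable in polynomial time, such that for every $g$ the locus $\Ind_g$ is the union of the closures of the corresponding strata.
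\end{theoremB}

In the dominant range there is nevertheless a short answer. The \textbf{Petersen cover} is the point of $\overline R_6$ at which $C$ is the stable curve whose dual graph is the Petersen graph, and the dual graph of $\wt C$ is its bipartite double.

\begin{theoremC}
For $g\le4$ we have $\Ind_g=\FS_2\cup\FS_3$. The locus $\Ind_5$ is the disjoint union of $\FS_2\cup\FS_3$ and a single point, the Petersen cover.
\end{theoremC}

The proof occupies subsection~\ref{sub:C}. In Section~\ref{sec:appl} we deduce:
\begin{itemize}[topsep=3pt,parsep=0pt]
\item a topological criterion for \'etale covers of trivalent curves, see Corollary~\ref{C:cubic};
\item explicit components of $\Ind_g$ whose codimension is unbounded as $g$ grows, see Corollary~\ref{C:comp}.
\end{itemize}

Several ideas used below are due to others. The passage from a sum of squares to a double cover by cycles, and then to a surface, comes from \cite{AB}; the pinched case of Theorem A(a) is essentially their theorem. Duality of signed graphs on surfaces of non-negative Euler characteristic was studied by Slilaty \cite{Sl1,Sl2}. Signed graphs appear in the theory of tropical Prym varieties \cite{LZ,RZ}, and the link between graphs and root systems goes back to \cite{CGSS}.

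We write $\bas_i$ for canonical basis vectors and $Q(x,y)=Q(x+y)-Q(x)-Q(y)$ for the polarization of a quadratic form $Q$. Root lattices carry the form $\frac12\|x\|^2$, so roots have value $1$. Graphs are finite and may have loops and multiple edges.

\section{Definitions and basic properties}\label{sec:basics}

In a \textbf{bidirected graph} $\B$, with vertex set $V$ and arrow set $E$, each arrow $e$ has two signed ends $(u,\epsilon)$ and $(v,\epsilon')$. The \textbf{incidence matrix} $I(\B)$ is the transpose of the map
\[
\partial:\Z^E\to\Z^V,\qquad \partial\bas_e=\epsilon\bas_u+\epsilon'\bas_v,
\]
and the \textbf{incidence form} is $q_\B(x)=\frac12\|\partial x\|^2$. The sign of $e$ is $-\epsilon\epsilon'$, and the sign $\sigma(\omega)$ of a walk is the product of the signs of its arrows. A \textbf{quiver} has only positive arrows. \textbf{Switching} at a vertex negates all ends at that vertex, and \textbf{reversing} an arrow negates both of its ends. The graph is \textbf{balanced} if all closed walks are positive. A \textbf{unit form} is an integral quadratic form $q$ on $\Z^n$ with $q(\bas_i)=1$ for all $i$. It is \textbf{connected} if the $\bas_i$ do not split into two non-empty orthogonal families.

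\begin{theorem}[{\cite[Theorems A and C, Proposition 3.12, Lemma 6.3]{JM}}]\label{T:JM}
\leavevmode
\begin{enumerate}
\item Let $q$ be a connected non-negative unit form of rank $r$. Modulo its radical it is a root lattice $\A_r$, $\D_r$ or $\E_r$ \textnormal{\cite{BP}}. In the first two cases $q$ is the incidence form of a connected bidirected graph without loops.
\item Let $\B$ be connected. If it is balanced, then it can be switched to a quiver and $I(\B)$ has rank $|V|-1$. Otherwise $I(\B)$ has rank $|V|$.
\item A walk $\omega$ from $s$ to $t$ determines a signed sum $\inc(\omega)\in\Z^E$ of its arrows with $\partial\,\inc(\omega)=\bas_s-\sigma(\omega)\bas_t$. For connected $\B$, the radical $\ker\partial$ of $q_\B$ consists of the vectors $\pm\inc(\omega)$ with $\omega$ closed and positive.
\end{enumerate}
\end{theorem}

\begin{definition}
A \textbf{marked graph} is a bidirected graph $\B$ with a subset $W\subseteq V$. It is \textbf{unbalanced} if it has a marked vertex or a negative closed walk, and balanced otherwise. Subgraphs inherit the marks. The lattice of \textbf{flows} is
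\[
F=F(\B)=\{x\in\Z^E:\ (\partial x)_v=0\text{ for }v\notin W,\quad(\partial x)_w\in2\Z\text{ for }w\in W\}.
\]
We put $L=L(\B)=\mathrm{Hom}(F,\Z)$. The \textbf{coedge} $e^\vee\in L$ is the function $x\mapsto x_e$. If $e^\vee\ne0$, then $\ell_e$ is the primitive vector of $L$ on its ray. For $w\in W$ we define $h_w\in L$ by $h_w(x)=\frac12(\partial x)_w$.
\end{definition}

Let $\B^\circ$ be obtained by replacing each mark by a negative loop. Forgetting the values on these loops identifies the radical of $q_{\B^\circ}$ with $F$. From now on $\B$ is connected and unbalanced, so by Theorem~\ref{T:JM}(b) the rank of $L$ is
\begin{equation}\label{eq:rank}
r=|E|-|V\setminus W|.
\end{equation}

\begin{lemma}\label{L:image}
Let $K$ be a connected subgraph of a marked graph.
\begin{enumerate}
\item If $K$ is unbalanced, then $\partial\Z^{E(K)}+2\Z^{W\cap V(K)}$ consists of all vectors of $\Z^{V(K)}$ with even coordinate sum.
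\item If $K$ is a quiver without marks, then $\partial\Z^{E(K)}$ consists of all vectors of $\Z^{V(K)}$ with coordinate sum zero. Moreover $\sum_{e\notin E(K)}k_e\,e^\vee=0$, where $k_e$ is the sum of the signs of those ends of $e$ that lie in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), any two vertices $s,t$, possibly equal, are joined in $K^\circ$ by walks of both signs. By Theorem~\ref{T:JM}(c) we get all vectors $\bas_s\pm\bas_t$, and these generate the even vectors. In (b) we get all $\bas_s-\bas_t$ in the same way. The relation is the sum of the equations $(\partial x)_v=0$ over $v\in V(K)$.
\end{proof}

\begin{lemma}\label{L:coedge}
\begin{enumerate}
\item We have $e^\vee=0$ if and only if $\B\setminus e$ has a balanced component. If $e^\vee\ne0$, then $e^\vee=2\ell_e$ when $e$ is a bridge, and $e^\vee=\ell_e$ otherwise.
\item Let $R\subseteq L$ be generated by the coedges. If $W=\emptyset$, then $L=R$. Otherwise $L/R\cong(\Z/2)^{|W|-1}$ is generated by the $h_w$, whose sum lies in $R$.
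\end{enumerate}
\end{lemma}
\begin{proof}
(a) A balanced component, switched to a quiver, gives $k_ee^\vee=0$. Here $k_e\ne0$, because $\B$ is connected and unbalanced. Suppose that all components of $\B\setminus e$ are unbalanced. By Lemma~\ref{L:image}(a), the values of flows on $e$ are all integers if there is one component, and all even integers if there are two.

(b) The lattice $F'=F_\R\cap\Z^E$ is primitive in $\Z^E$, so its dual is $R$. The map $F'\to(\Z/2)^W$ induced by $\partial$ has kernel $F$. Its image consists of vectors of even weight, and walks between marked vertices give all of them. Now dualize.
\end{proof}

We turn to covers. Let $\wt\B$ be the graph with vertex set $V\times\{\pm1\}$, where $(w,1)$ and $(w,-1)$ are identified for $w\in W$. An arrow $e$ with ends $(u,\epsilon),(v,\epsilon')$ gives an edge $\wt e$ from $(u,\epsilon)$ to $(v,-\epsilon')$, and an edge $\iota\wt e$ from $(u,-\epsilon)$ to $(v,\epsilon')$. Every connected graph with an involution $\iota$ that moves all edges has this form, with $\B$ connected and unbalanced.

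The \textbf{graph of an admissible cover} is a marked graph $\B$ such that $\wt\B$ is the dual graph $\wt\Gamma$ of $\wt C$ with its fixed edges contracted. Every connected unbalanced $\B$ occurs for some $g$: take curves of positive genus at the vertices, with connected \'etale double covers exactly at the marked ones.

\begin{lemma}\label{L:dict}
The map $p$ given by $\wt e\mapsto\bas_e$, $\iota\wt e\mapsto-\bas_e$ sends $H_1(\wt\B,\Z)$ onto $F$. It identifies $L$ with the anti-invariant part $H^1(\wt\Gamma,\Z)^-$, and $e^\vee$ with $\wt e^{\,\vee}-\iota\wt e^{\,\vee}$.
\end{lemma}
\begin{proof}
The closed walks of $\wt{\B^\circ}$ are the lifts of the positive closed walks $\omega$ of $\B^\circ$, and $p$ sends such a lift to $\pm\inc(\omega)$. So the first claim holds for $\B^\circ$ by Theorem~\ref{T:JM}(c). It follows for $\B$, since $\wt\B$ is a contraction of $\wt{\B^\circ}$ and contractions are surjective on $H_1$. For the same reason $H_1(\wt\Gamma,\Z)$ maps onto $F$. The involution preserves the orientation of fixed edges, so the kernel is the group of invariant cycles. Its annihilator is $H^1(\wt\Gamma,\Z)^-$.
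\end{proof}

An \textbf{integral metric} on $\B$ is a positive definite quadratic form $Q$ on $L_\R$ that is integer-valued on $L$ and has $Q(\ell_e)=1$ whenever $e^\vee\ne0$. We call $\B$ \textbf{regular} if it has one. By Lemma~\ref{L:dict}, the known extension criterion reads as follows.

\begin{theorem}[{\cite[Theorem 5.6]{CGHL}}]\label{T:crit}
An admissible cover lies outside $\Ind_g$ if and only if its graph is regular.
\end{theorem}

Suppose that $V$ is partitioned into two sets which induce connected unbalanced subgraphs $X$ and $Y$. The arrows $c_1,\dots,c_n$ between them form an \textbf{FS cut} of size $n$ with \textbf{sides} $X$ and $Y$. Smoothing a node contracts the edges above it, so a cover lies in $\FS_n$ if and only if its graph has an FS cut of size $n$. The vectors $\frac12(\pm c_1^\vee\pm\dots\pm c_n^\vee)$ are the \textbf{half-sums} of the cut.

\begin{lemma}\label{L:cut}
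The coedges $c_i^\vee$ of an FS cut are linearly independent. Together with the half-sums they generate the annihilator $U\subseteq L$ of $F(X)\oplus F(Y)$. If $n\in\{2,3\}$, then $\B$ is not regular.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:image}(a), restriction to the cut maps $F$ onto the vectors of $\Z^n$ with even sum. The kernel is $F(X)\oplus F(Y)$, and dualizing gives the first two claims. If $n\ge2$, then no $c_i$ is a bridge, so an integral metric has mean value $n/4$ on the half-sums. This forces $n\ge4$.
\end{proof}

\section{Transformations of marked graphs}\label{sec:trans}

For $A\subseteq E$, the \textbf{contraction} $\B/A$ is the marked graph obtained by contracting the edges of $\wt\B$ above $A$. By Lemma~\ref{L:dict}, restriction maps $F(\B)$ onto $F(\B/A)$. Hence
\begin{equation}\label{eq:contr}
L(\B/A)=L(\B)\cap\textstyle\sum_{e\notin A}\R e^\vee .
\end{equation}
So contractions of regular graphs are regular, and contracting arrows with zero coedge changes neither $L$ nor the $\ell_e$.

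Assume that no coedge vanishes. We call $\B$ \textbf{indecomposable} if $E$ has no partition into two non-empty sets whose coedges span complementary subspaces of $L_\R$. In general there is a finest partition $E=E_1\sqcup\dots\sqcup E_k$ with independent spans. The indecomposable graphs $\B/(E\setminus E_i)$ are the \textbf{blocks} of $\B$.

Let $K$ be a connected quiver without marks, and let $u'\ne u''$ be two of its vertices. Switch at $u''$ and then identify $u''$ with $u'$. We call the result, or any switching of it, a \textbf{pinch} of $K$. A pinch has the same flows as $K$. Indeed, the equation at the new vertex is $(\partial x)_{u'}=(\partial x)_{u''}$, while the other equations imply $(\partial x)_{u'}+(\partial x)_{u''}=0$.

Now let $e$ be a bridge with $e^\vee\ne0$, with sides $X,Y$ and endpoints $u\in X$, $v\in Y$. Let $X^+$ be $X$ with an extra loop at $u$, again called $e$, both of whose ends have the sign that the bridge has at $u$. Define $Y^+$ likewise. Giving these loops the value $x_e/2$, we obtain a fibre product of two surjections,
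\begin{equation}\label{eq:fibre}
F(\B)=F(X^+)\times_\Z F(Y^+).
\end{equation}
Dually, $L(X^+)$ and $L(Y^+)$ are sublattices of $L$ whose real spans meet in $\R\ell_e$.

\begin{definition}
The side $X$ is a \textbf{tail} if it is a single marked vertex without arrows, or if it has no marks and all its negative cycles pass through $u$. We call $\B$ \textbf{reduced} if it has no zero coedges and no tails.
\end{definition}

\begin{lemma}\label{L:red}
Every $\B$ can be transformed into a reduced marked graph with the same lattice $L$ and the same set of vectors $\pm\ell_e$.
\end{lemma}
\begin{proof}
Contract the arrows with zero coedge. It then suffices to lower the number of bridges whenever there is a tail $X$. If $X$ is a marked vertex, replace $\B$ by $Y^+$.

Otherwise switch $X-u$ to a quiver. Distribute the ends at $u$ between two vertices $u',u''$, so that $X^+$ becomes the pinch of a quiver $K$ in which $e$ joins $u'$ to $u''$. Since no coedge vanishes, $K$ has no bridge. Delete $e$ from $K$ and from $Y^+$, and join $u'$ and $u''$ to $v$ by two arrows that reuse the four signed ends set free. By Lemma~\ref{L:image}(b), every flow has equal values on these two arrows. So the flows are again given by \eqref{eq:fibre}, and there are fewer bridges.
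\end{proof}

\section{Dynkin types $\A$ and $\D$, and surfaces}\label{sec:AD}

In this section we describe the integral metrics that come from incidence forms. The main step is Proposition~\ref{P:draw}. Let $\widehat\B$ be obtained from $\B$ by separating each end at a marked vertex into a leaf of its own.

\begin{definition}\label{D:draw}
Let $S$ be a compact connected surface and $\tau\in H^1(S,\Z/2)$. A \textbf{drawing} of a marked graph $\B$ on $(S,\tau)$ is an embedding of $\widehat\B$ in $S$ that meets $\partial S$ exactly in the new leaves, such that:
\begin{enumerate}
\item $\widehat\B\cup\partial S$ is the $1$-skeleton of a cell decomposition with the same vertices as $\widehat\B$;
\item every face has at most one side in $\partial S$, and every arrow borders two different faces;
\item a cycle of $\widehat\B$ is negative if and only if $\tau$ is non-zero on it.
\end{enumerate}
\end{definition}

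The arrows around a face $\phi$ form a positive closed walk, or a walk between marked vertices. Its vector $f_\phi=\pm\inc(\omega)$ lies in $F_\R$, and its non-zero entries are $\pm1$.

\subsection{Auxiliary results}

Put $b_0=1$ if $S$ is closed and $\tau=0$, and put $b_2=1$ if $\tau=w_1$. Otherwise these numbers are $0$.

\begin{lemma}\label{L:eight}
The vectors $f_\phi$ of a drawing span $F_\R$ if and only if $(S,\tau)$ is one of the eight pairs named in Theorem A\textnormal{(a), (b)}. In this case there are $\dim F_\R+b_2$ faces. We have $b_2=1$ exactly for the sphere, the disc, and the projective plane with $\tau\ne0$.
\end{lemma}
\begin{proof}
The complex $\R^{\text{faces}}\to\R^E\to\R^{V\setminus W}$, with maps $\phi\mapsto f_\phi$ and $\partial$, computes the homology of $(S,\partial S)$ with real coefficients twisted by $\tau$. By Poincar\'e--Lefschetz duality its Betti numbers in degrees $0$ and $2$ are $b_0$ and $b_2$. So the $f_\phi$ span if and only if $\chi(S)=b_0+b_2$.

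This equation holds for the sphere, for the disc, and for the projective plane with either class. For the torus, Klein bottle, annulus and M\"obius band it says that $b_0=b_2=0$. It fails if $\chi(S)<0$.
\end{proof}

\begin{proposition}\label{P:draw}
Let $\B$ be indecomposable and let $Q$ be positive definite on $L_\R$. Assume that $Q(\sum x_ee^\vee)=q_{\B^*}(x)$ for a connected bidirected graph $\B^*$ without loops and with arrow set $E$. Then either $\B$ has a drawing on one of the eight pairs with $b_0=0$, or $\B$ is a pinch of a quiver that has a drawing on one of the eight pairs with $b_0=1$.

Moreover, up to signs, the columns of $I(\B^*)$ are the vectors $f_\phi$, with one possible exception. If $b_2=1$ and $\B^*$ is unbalanced, then two vectors $f_\phi,f_{\phi'}$ with disjoint supports are replaced by a single column $f_\phi\pm f_{\phi'}$. If $\B^*$ is balanced, then $b_2=1$.
\end{proposition}
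\begin{proof}
\textit{Step 1.} Since $Q$ is definite, $I(\B^*)^\tr x=0$ if and only if $\sum x_ee^\vee=0$, that is, if and only if $x$ is orthogonal to $F_\R$. So the columns of $I(\B^*)$ span $F_\R$. As $\B^*$ has no loops, their entries are $0,\pm1$, and each arrow lies in the support of exactly two columns.

\textit{Step 2.} Let $y$ be a column and $v$ an unmarked vertex. An end $(v,\epsilon)$ of an arrow $e$ in the support of $y$ contributes $\epsilon y_e=\pm1$ to $(\partial y)_v=0$. So we can match these ends in pairs with opposite contributions. Doing so at all unmarked vertices partitions the support of $y$ into trails. Each trail is closed and positive, or joins two marked ends, and on each of them $y$ agrees with $\pm\inc$.

\textit{Step 3.} Take a polygon for every trail of every column, with one extra side if the trail joins marked ends. For each arrow, glue the two sides that belong to it, respecting its ends. The result is a compact surface $S$ whose boundary consists of the extra sides. Each marked end becomes a leaf on $\partial S$. Every other vertex is interior and lies over an unmarked vertex of $\B$. Thus $S$ carries a bidirected graph $\B'$ that arises from $\widehat\B$ by splitting unmarked vertices.

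Let $F'_\R$ be the space of vectors that satisfy the flow equations at the interior vertices of $\B'$. It contains the vectors of all trails and is contained in $F_\R$. By Step 1, $F'_\R=F_\R$ and the trails span it. If $S$ were disconnected, then $F_\R$ would split along a partition of $E$. So $S$ is connected.

The surface $S$ retracts onto the union of $\B'$ and the polygons of the closed trails. These trails are positive, so the signs of the arrows define a class $\tau$. We have obtained a drawing of $\B'$, and by Lemma~\ref{L:eight} the pair $(S,\tau)$ is one of the eight.

\textit{Step 4.} If $\B'$ has $m'$ interior vertices, then $r=|E|-m'+b_0$. By \eqref{eq:rank}, $m'=|V\setminus W|+b_0$. If $b_0=0$, then no vertex was split. If $b_0=1$, then $\B'$ is balanced and $\B$ arises from it by identifying two vertices. Since $\B$ is unbalanced, it is a pinch.

Finally, by Theorem~\ref{T:JM}(b) there are $r+1$ columns if $\B^*$ is balanced, and $r$ columns otherwise. The $r+b_2$ faces are distributed among them, with at least one for each column. This gives the remaining claims.
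\end{proof}

\begin{lemma}\label{L:bridge}
Let $\B$ be reduced and indecomposable, and let $Q$ be positive definite on $L_\R$. If $Q(\sum x_e\ell_e)=q_{\B^*}(x)$ for a connected bidirected graph $\B^*$ without loops, then $\B$ has no bridge.
\end{lemma}
\begin{proof}
Let $e$ be a bridge with sides $X,Y$. By \eqref{eq:fibre}, both $X^+$ and $Y^+$ are indecomposable. So their arrows span connected subgraphs $X^*,Y^*$ of $\B^*$. These share the two endpoints of $e$. If both were unbalanced, then by Theorem~\ref{T:JM}(b) the spaces $L(X^+)_\R$ and $L(Y^+)_\R$ would share a plane, whereas they meet in a line.

We may therefore choose $e$ and $X$ with $X^*$ balanced and $X$ minimal. Then $X$ has no bridge, and Proposition~\ref{P:draw} applies to $X^+$ and $X^*$, with $b_2=1$. We show that $X$ is a tail, which is a contradiction.

Let $u$ be the vertex of the loop $e$. If $u$ is marked, then $\bas_e$ is a flow of $X^+$, and indecomposability gives $X=\{u\}$. Otherwise $e$ is a negative cycle without marks, so $S$ is not the disc and $X$ has no marks. If $S$ is the sphere, then all negative cycles pass through the pinched vertex, which must be $u$. If $S$ is the projective plane, then every negative cycle is one-sided, so it meets the one-sided curve $e$, necessarily at $u$.
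\end{proof}

\subsection{\textit{Proof of Theorem A from Section~\ref{sec:intro}.}}\label{sub:A}

Let $Q$ be an integral metric. Then $q(x)=Q(\sum x_e\ell_e)$ is a non-negative unit form of rank $r$. It is connected, since orthogonal families have independent spans. If it has type $\E_r$, then the $\ell_e$ generate a copy of $\E_r$ of finite index in $L$. The determinant of $\E_r$ is square-free, so the index is $1$ and (d) holds.

Otherwise $q=q_{\B^*}$ by Theorem~\ref{T:JM}(a). By Lemma~\ref{L:bridge} we have $\ell_e=e^\vee$ for all $e$, and Proposition~\ref{P:draw} gives a drawing. The surface has a boundary exactly when $W\ne\emptyset$. This proves (a) or (b) if $|W|\le1$.

Assume that $|W|\ge2$. Evaluation on the $m$ columns of $I(\B^*)$ embeds $L$ in $\frac12\Z^m$, with $Q=\frac12\|\cdot\|^2$. Let $h\in L$. Its scalar products with the rows of $I(\B^*)$ are integers, and $\B^*$ is connected. So the coordinates of $h$ all lie in $\Z$, or all lie in $\frac12+\Z$. In the first case their sum is even, because $Q(h)\in\Z$. Then $h\in R$, by Lemma~\ref{L:image} applied to $\B^*$ (switched to a quiver if it is balanced).

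Thus $|L/R|\le2$. By Lemma~\ref{L:coedge}(b), $W=\{w,w'\}$ and $h_w\in(\frac12+\Z)^m$. For any such vector,
\begin{equation}\label{eq:eight}
Q(h_w)\equiv m/8\pmod 1,
\end{equation}
so $8$ divides $m$. Now $h_w(f_\phi)\notin\Z$ exactly when $\phi$ is odd. By Proposition~\ref{P:draw}, every column therefore contains exactly one odd face, and (c) follows.

Conversely, (d) clearly gives an integral metric. In cases (a)--(c) we take the $f_\phi$ as the columns of a matrix, with one change if there is an exceptional face $\phi_0$ in (c). In that case choose the signs so that $\sum f_\phi=0$, take an odd face $\phi_1$ with no arrow in common with $\phi_0$, and replace their two columns by $f_{\phi_1}-f_{\phi_0}$.

In all cases the columns span $F_\R$ by Lemma~\ref{L:eight}, and each row has exactly two non-zero entries, equal to $\pm1$. Let $Q(h)$ be half the sum of the squares of the values of $h$ on the columns. Then $Q$ is positive definite, it is integer-valued on $R$, and $Q(e^\vee)=1$. In cases (a) and (b) we have $L=R$. In case (c) we have $L=R+\Z h_w$ with $h_w\in(\frac12+\Z)^m$, so $Q(h_w,e^\vee)\in\Z$, and $Q(h_w)\in\Z$ by \eqref{eq:eight}. Hence $Q$ is integer-valued on $L$. It follows that $e^\vee=\ell_e$, and $Q$ is an integral metric. \hfill$\Box$

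\begin{example}\label{ex:pet}
The graph of the Petersen cover is the Petersen graph with all arrows negative, and $r=5$. It has no bridge, no zero coedge, and no FS cut of size less than $5$. It is indecomposable, because the three coedges at a vertex have a signed sum equal to zero and so lie in one block. We claim that it is not regular.

Otherwise Theorem A gives at least five faces. They are even cycles, so each has length at least $6$, and their total length is $30$. Hence five hexagons cover every edge twice.

Label the vertices by the $2$-subsets of a $5$-set. The ten hexagons are the sets $H_v$ of vertices at distance two from a vertex $v$. Suppose that $H_v$ is used $t_v$ times, and put $t(uv)=t_u+t_v$. The three edges $e,e',e''$ that avoid a given element of the $5$-set have the property that $e\subseteq H_v$ if and only if $v$ is an end of $e'$ or $e''$. Thus $t(e')+t(e'')=2$, and by symmetry $t(e)=1$ for every edge $e$. This would make the Petersen graph bipartite.
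\end{example}

\section{Covers with many invariant components}\label{sec:many}

In this section $\B$ has no loops and no bridges, and all its vertices are marked. The coedges then form a basis of $L_\R$. Identifying $R$ with $\Z^E$, the lattice $L$ is generated by $\Z^E$ and the vectors $\frac12\sum_{e\ni v}e^\vee$. So the signs play no role, and we take all of them equal to $+1$.

\subsection{Auxiliary results}

Let $Q$ be an integral metric. Its \textbf{pieces} are the connected components $P\subseteq E$ of the unit form $Q|_{\Z^E}$. Each $\Z^P$ is an irreducible root lattice. Let $h_{v,P}$ be the component of $h_v$ in $\R^P$, and put
\[
b_P(u,v)=Q(h_{u,P},h_{v,P})\bmod\Z .
\]
This vanishes unless $P$ meets both $u$ and $v$, and
\begin{equation}\label{eq:sum}
\textstyle\sum_Pb_P(u,v)=0.
\end{equation}
The \textbf{shape} of $P$ is its underlying simple graph.

\begin{lemma}\label{L:piece}
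\begin{enumerate}
\item The shape of a piece is one edge, two edges, or a triangle. If it is two edges, then each has multiplicity at least $2$ in the piece. If it is a triangle, then the piece has at least four arrows.
\item Let $P$ be a single arrow, or a piece of triangular shape with four arrows. Then $b_P(u,v)=\frac12$ for distinct vertices $u,v$ of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $h_{v,P}$ have integral products with $\Z^P$, so they define elements of its discriminant group. They generate a copy of the binary cut space of the graph $P$. The discriminant group is cyclic, except for $\D_{2k}$ with $k\ge2$, where it is $(\Z/2)^2$. So the cut space has dimension at most $2$, and dimension $2$ requires at least four arrows. This gives the list of shapes and the claim on triangles.

Suppose that the shape is two edges, one of which carries a single arrow $e$. Then $\{e\}$ is a cut of $P$, so $Q(e^\vee,f^\vee)$ is even for all $f\in P$. By definiteness it vanishes for $f\ne e$. This is impossible in a piece, and (a) follows.

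In (b), the first case is $Q(\frac12e^\vee,\frac12e^\vee)=\frac12$. In the second case $\Z^P\cong\D_4$, and $h_{u,P},h_{v,P}$ are distinct non-zero classes of its discriminant group. Any two such classes have product $\frac12$.
\end{proof}

\subsection{\textit{Proof of Theorem B from Section~\ref{sec:intro}.}}\label{sub:B}

An integral metric on any marked graph is determined by the numbers $Q(\ell_e,\ell_f)\in\{0,\pm1,\pm2\}$. It can be verified in polynomial time by linear algebra over $\Z$. So regularity is in NP.

Colbourn \cite{Co} proved that it is NP-complete to decide whether the edges of a tripartite graph $T$ can be partitioned into triangles. Let $X,Y,Z$ be the parts of $T$. We may assume that each vertex has equally many neighbours in the other two parts, since this is necessary for a partition to exist. Then any two parts are joined by the same number $N$ of edges. After deleting isolated vertices and identifying one vertex of $X$ from each component, we may also assume that $T$ is connected.

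We define $\B$ on the vertices of $X$ and $Y$ together with two copies $z',z''$ of each $z\in Z$, as follows.
\begin{itemize}[topsep=3pt,parsep=0pt]
\item An edge $xy$ of $T$ gives a single arrow $xy$.
\item An edge $xz$ gives a double arrow $xz'$ and a single arrow $xz''$.
\item An edge $yz$ gives a double arrow $yz''$ and a single arrow $yz'$.
\item The vertices $z'$ and $z''$ are joined by $\frac12\deg_T(z)$ arrows.
\end{itemize}
This graph is connected and Eulerian, so it has no bridge. We claim that it is regular if and only if $T$ has a partition into triangles.

Suppose that $T$ has such a partition. Then $E$ splits into $N$ sets of eight arrows, one for each triangle $xyz$. Map each set to a basis of $\R^8$ by
\[
\begin{array}{lll}
xz'\mapsto\bas_1+\bas_2,\ \bas_3+\bas_4,\quad& xy\mapsto\bas_5+\bas_6,\quad& yz'\mapsto\bas_7+\bas_8,\\
yz''\mapsto\bas_2+\bas_3,\ \bas_4-\bas_1,& z'z''\mapsto\bas_5-\bas_6,& xz''\mapsto\bas_7-\bas_8 .
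\end{array}
\]
At each of the four vertices, half the sum of the incident vectors is $\frac12(\pm1,\dots,\pm1)$ with an odd number of minus signs. These vectors lie, together with $\D_8$, in one copy of $\E_8$. So $L$ embeds in an orthogonal sum of $N$ copies of $\E_8$, and the coedges go to roots. Hence $\B$ is regular.

Conversely, let $Q$ be an integral metric.

\textit{Step 1.} Let $xy$ be an edge of $T$. Every triangle of $\B$ through $xy$ carries exactly four arrows. By Lemma~\ref{L:piece}, the piece containing the arrow $xy$ has $b_P(x,y)=\frac12$. By \eqref{eq:sum}, some other piece meets both $x$ and $y$. It does not contain $xy$, so its shape is two edges. It therefore consists of a double arrow at $x$ and a double arrow at $y$. We call it the link of $xy$.

Different edges have different links, and there are $N$ double arrows of each of the two kinds. So the links use up all double arrows at $X$ and at $Y$. Define $\lambda(xy)=z$ if the link of $xy$ contains $xz'$. Then $xy\mapsto x\lambda(xy)$ is a bijection onto the edges of $T$ between $X$ and $Z$.

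\textit{Step 2.} Let $yz$ be an edge of $T$. Every triangle of $\B$ through $yz'$ has a side that lies in a link. So the arrow $yz'$ is a piece by itself. By \eqref{eq:sum}, some other piece meets both $y$ and $z'$. As before, it contains a double arrow at $y$. So it is the link of an edge $xy$ with $\lambda(xy)=z$.

Thus the $N$ pairs $y\lambda(xy)$ include all $N$ edges of $T$ between $Y$ and $Z$, and so they are exactly these edges. The triples $\{x,y,\lambda(xy)\}$ are therefore triangles that partition the edges of $T$. This proves the claim, and NP-completeness follows from Theorem~\ref{T:crit}.

Finally, suppose that a family as in the theorem exists. Then membership in $\Ind_g$ is certified by a set of nodes whose smoothing gives a member of the family. So an NP-complete problem lies in coNP, and $\mathrm{NP}=\mathrm{coNP}$. \hfill$\Box$

\section{Rank at most five}\label{sec:five}

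In this section $\B$ is the graph of a cover with $g\le5$, and it has no FS cut of size $2$ or $3$. The number $r$ is the torus rank of the degenerate Prym variety, so $r\le5$. By Lemma~\ref{L:cut}, all FS cuts have size at most $5$.

\subsection{Auxiliary results}

\begin{lemma}\label{L:side}
Let $X$ be a side of an FS cut of size $n$. Let $t$ be an arrow of $X$ whose coedge is non-zero but vanishes on $F(X)$. Then either $\ell_t$ is a half-sum, or $\ell_t$ is a signed sum of $k$ of the $c_i^\vee$, where $1\le k<n$ and $\B$ has an FS cut of size $n+1-k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:coedge}(a), $X\setminus t$ has a balanced component $K$. Switch it to a quiver and apply Lemma~\ref{L:image}(b). If $K=X\setminus t$, then $t^\vee$ is a half-sum. Otherwise $t$ is a bridge of $X$, and $t^\vee$ is a signed sum over the $k\ge1$ cut arrows that meet $K$. If $k=n$, then $\ell_t$ is a half-sum. If $k<n$, then $\ell_t=t^\vee$, and $X-K$ is a side of an FS cut of size $n+1-k$.
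\end{proof}

\begin{lemma}\label{L:four}
If $\B$ has an FS cut of size $4$, then it is regular.
\end{lemma}
\begin{proof}
Identify the lattice $U$ of Lemma~\ref{L:cut} with $\D_4\subseteq\Z^4$ by
\[
c_1^\vee,c_2^\vee\mapsto\bas_1\pm\bas_2,\qquad c_3^\vee,c_4^\vee\mapsto\bas_3\pm\bas_4 .
\]
The half-sums become roots. By Lemma~\ref{L:side}, so does every $\ell_t$ that lies in $U$. This settles the case $r=4$. If $r=5$, we may assume that $F(Y)=0$ and $F(X)=\Z z$. Let $A$ be the support of $z$, and reverse arrows so that $z\ge0$.

\textit{Step 1.} A bridge of $X$ with two unbalanced sides is a bridge of $\B$. Otherwise its sides would give FS cuts of sizes $1+k$ and $5-k$ with $1\le k\le3$, one of which is $2$ or $3$. By Lemma~\ref{L:coedge}(a), applied to $X$ and to $\B$, we get $\ell_a(z)=1$ for all $a\in A$. Hence $L=U\oplus\Z\ell_a$.

\textit{Step 2.} Let $a\ne b$ be in $A$. The graph $X\setminus\{a,b\}$ has a balanced component $K$, since otherwise all even values on $a$ and $b$ would extend to flows of $X$. Lemma~\ref{L:image}(b) gives
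\[
\textstyle\alpha a^\vee+\beta b^\vee=\sum_{i\in J}\pm c_i^\vee,
\]
where $J$ indexes the cut arrows that meet $K$. Here $(\alpha,\beta)\ne(0,0)$, as $X$ is connected and unbalanced. Evaluating at $z$ shows that the left side equals $\gamma(\ell_a-\ell_b)$, with $\gamma=\alpha z_a=-\beta z_b\ne0$. An arrow with both ends in $K$ is not a bridge, so $|\gamma|\le2$.

If $|\gamma|=2$, then $|J|\in\{0,4\}$ by Lemma~\ref{L:cut}. Let $|\gamma|=1$. Then $a$ and $b$ join $K$ to $X'=X-K$, and neither is a bridge of $X$, so $X'$ is connected. It is unbalanced, for otherwise $X\setminus b$ would be balanced and $z_b=0$. If $J\ne\emptyset$, then $X'$ is a side of an FS cut of size $6-|J|$, so $|J|\le2$. We conclude that $\ell_a-\ell_b$ is zero or a root of $U$, unless $|\gamma|=1$ and $|J|=2$.

\textit{Step 3.} Suppose that this exception occurs. After renumbering the cut and reversing arrows, $a^\vee+b^\vee=c_1^\vee+c_2^\vee$. Extend the identification above to an embedding of $L$ in $\D_5$ by $a^\vee,b^\vee\mapsto\bas_1\pm\bas_5$. We have $F(X')=0$, and the half-sums of the FS cut $\{a,b,c_3,c_4\}$ are roots. So by Lemma~\ref{L:side} all arrows of $X'$ and of $Y$ with non-zero coedge give roots.

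Since $F(K)=0$, the graph $K$ is a tree. Up to sign, the coedge of an arrow $t$ of $K$ is one of
\[
0,\quad a^\vee,\quad b^\vee,\quad c_1^\vee,\quad c_2^\vee,\quad c_1^\vee-a^\vee,\quad c_1^\vee-b^\vee,\quad c_1^\vee+c_2^\vee .
\]
The last value would make $\{t,c_3,c_4\}$ an FS cut. The other non-zero values are roots, so $\B$ is regular.

\textit{Step 4.} Suppose that the exception does not occur, and fix $a_0\in A$. The distinct non-zero vectors $\rho=\ell_a-\ell_{a_0}$ are roots of $\D_4$ with pairwise scalar product $1$. Up to a signed permutation of coordinates, either they all have first coordinate $1$, or they are $\bas_1+\bas_2$, $\bas_1+\bas_3$ and $\bas_2+\bas_3$. Take $d=\bas_1$ in the first case and $d=\frac12(1,1,1,1)$ in the second.

Then $d$ has integral products with $\D_4$, and $d\cdot d=d\cdot\rho=1$. So $\ell_{a_0}\mapsto\bas_5-d$ embeds $L$ in $\R^5$ as an even lattice in which every $\ell_a$ is a root.
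\end{proof}

\begin{lemma}\label{L:five}
If $\B$ has an FS cut of size $5$ and is not regular, then the cover is the Petersen cover.
\end{lemma}
\begin{proof}
Here $L=U$ and $F(X)=F(Y)=0$. By Lemma~\ref{L:four} there is no FS cut of size $4$. So by Lemma~\ref{L:side}, every $\ell_t$ is a half-sum or one of the $\pm c_i^\vee$.

\textit{Step 1.} By \eqref{eq:rank}, $X$ is a tree with one marked vertex, or it has no marks and exactly one cycle, which is negative. A tree contributes at most one half-sum up to sign, namely that of the arrows separating the mark from the whole cut.

In the second case each $c_i$ is attached, through a tree, to one vertex of the cycle. Up to sign, the half-sums contributed by $X$ are the coedges of the cycle. By Lemma~\ref{L:image}(b), passing a vertex of the cycle changes the signs of exactly those $c_i^\vee$ that are attached there.

In both cases we can thus order the cut as $i_1,\dots,i_5$ and choose signs $\eta_j$ so that these half-sums have the form
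\[
\textstyle\pm\frac12\bigl(\sum_{j\le k}\eta_jc_{i_j}^\vee-\sum_{j>k}\eta_jc_{i_j}^\vee\bigr).
\]
Put $p_{i_j}=\eta_j(1,j)\in\R^2$. Then the sign vector of each of them is $(\operatorname{sgn}\lambda(p_i))_i$ for some linear form $\lambda$. Define $p_i'$ in the same way for $Y$, and colour the edges of $K_5$ by
\[
s_{ij}=\operatorname{sgn}\bigl(\det(p_i,p_j)\det(p_i',p_j')\bigr).
\]

\textit{Step 2.} Suppose that a triangle, say $\{1,2,3\}$, is monochromatic. By Cramer's rule, the linear relations among $p_1,p_2,p_3$ and among $p_1',p_2',p_3'$ have the same sign pattern $\pm\theta$. So no half-sum contributed by $X$ or $Y$ has the signs $\pm\theta$ in these three places. The form
\[
\textstyle Q(\sum x_ic_i^\vee)=\sum_{i=1}^5x_i^2+\sum_{i<j\le3}\theta_i\theta_jx_ix_j
\]
is positive definite. Its value on a half-sum is $2$ if those three signs are $\pm\theta$, and $1$ otherwise. It is integer-valued on $L$: for a half-sum $h$, one of $h\pm c_i^\vee$ is again a half-sum, so $Q(h,c_i^\vee)\in\Z$. Thus $Q$ is an integral metric, contrary to our assumption. So there is no monochromatic triangle, which means that both colour classes are pentagons.

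\textit{Step 3.} Suppose that a side is a tree, or that two cut arrows are attached to the same vertex of its cycle. Then we may exchange two consecutive indices in Step 1. This changes exactly one colour, which contradicts Step 2. So both cycles have length at least $5$. A stable curve of genus $g+1$ has at most $3g$ nodes. Hence $g=5$, no node is ramified, and $\B$ consists of two negative pentagons joined by a matching.

In a pentagonal colouring, for any $i\ne j$ the product $s_{ik}s_{jk}$ is not constant in $k$. It would be constant if $c_i$ and $c_j$ were consecutive on both cycles. So the underlying graph of $\B$ is the Petersen graph.

\textit{Step 4.} Up to switching and reversal, any other signing that keeps both cycles negative is obtained by negating the ends in $Y$ of one or two cut arrows. This negates the corresponding vectors $p_i'$. In the new colouring some other vertex of $K_5$ no longer meets two edges of each colour; for two arrows this is the property noted in Step 3. So there is a monochromatic triangle, and the new signing is regular by Step 2. The signing with all arrows negative is not regular, by Example~\ref{ex:pet}. It must therefore be the signing of $\B$.
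\end{proof}

\subsection{\textit{Proof of Theorem C from Section~\ref{sec:intro}.}}\label{sub:C}

By Lemma~\ref{L:cut} we have $\FS_2\cup\FS_3\subseteq\Ind_g$. By Example~\ref{ex:pet}, the Petersen cover lies in $\Ind_5$ and outside $\FS_2\cup\FS_3$. In view of Lemmas~\ref{L:four} and~\ref{L:five}, it remains to show that $\B$ is regular if it has no FS cut of size at least $2$.

In this case the Prym map to the second Voronoi compactification is regular at the cover \cite[Theorem 0.1]{Vol}. So the $\ell_e$ form a unimodular system \cite[Theorem 5.6]{CGHL}. Regard $L$ as a direct summand of $\Z^5$. By \cite[Theorem A]{MV}, the vectors of a unimodular system are among the minimal vectors of some perfect form.

The perfect forms in five variables are $\A_5$, $\D_5$ and a third form with $15$ pairs of minimal vectors. Any $14$ of these pairs are minimal for a form of type $\D_5$; see \cite{Vor} and \cite[Chapter 7]{Ma}. The $15$ pairs together do not form a unimodular system, because the only such system of this size and rank is the root system $\A_5$ \cite{He}. So the $\ell_e$ are roots of a form of type $\A_5$ or $\D_5$, and its restriction to $L$ is an integral metric. \hfill$\Box$

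\section{Applications and conclusions}\label{sec:appl}

\subsection{Covers with at most one marked vertex}

\begin{corollary}\label{C:blocks}
If $\B$ is regular, then each of its blocks, reduced as in Lemma~\ref{L:red}, satisfies one of the conditions of Theorem A. If $|W|\le1$, then the converse also holds.
\end{corollary}
\begin{proof}
Blocks are contractions, which gives the first claim. If $|W|\le1$, then $L=R$. By \eqref{eq:contr} it is the direct sum of the lattices of the blocks, and we take the orthogonal sum of their integral metrics.
\end{proof}

This applies to every \'etale cover of a stable curve with rational components, since then $W=\emptyset$.

\begin{corollary}\label{C:cubic}
Let $g\ge9$, let $C$ have $3g$ nodes, none of them separating, and let $\wt C\to C$ be \'etale with no zero coedge. The cover lies outside $\Ind_g$ if and only if its graph has a drawing on the projective plane or the torus with $\tau\ne0$, or on the Klein bottle with $\tau\ne0,w_1$.
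\end{corollary}
\begin{proof}
The graph is trivalent and reduced, with $r=g$. It is indecomposable as in Example~\ref{ex:pet}. It is not a pinch, because splitting a trivalent vertex produces a leaf, and hence a zero coedge. Now apply Theorem A.
\end{proof}

\subsection{Components of the indeterminacy locus}

Let $\B_{a,b}$ consist of one unmarked vertex, joined by $a$ arrows to one marked vertex and by $b$ arrows to another. It is the graph of a cover whenever $g\ge a+b-1$.

\begin{corollary}\label{C:comp}
\begin{enumerate}
\item Let $4\le a\le b$. Then $\B_{a,b}$ is regular if and only if $4\mid a$ and $b\le a+1$. In all other cases the closures of its strata are components of $\Ind_g$ of codimension $a+b$.
\item The equality $\Ind_g=\FS_2\cup\FS_3$ holds if and only if $g\le4$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The graph is reduced and indecomposable, and $L\ne R$. So only condition (c) of Theorem A can hold. A drawing is a star in a disc, and it is given by a cyclic order of the arrows. At least $b-a$ faces are not odd. If at most one is not odd, then exactly $2a$ faces are odd. Such an order exists when $b\le a+1$, and each face shares an arrow with only two others. This gives the criterion.

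Contracting any arrow leaves two marked vertices joined by $n\ge4$ arrows, together with some loops, which split off as direct summands of $L$. Map the $n$ coedges to the rows of the incidence matrix of two disjoint negative cycles of lengths $2$ and $n-2$. The half-sums then lie in $\D_n$, so the contraction is regular. Thus $\B_{a,b}$ is not a degeneration of any other stratum of $\Ind_g$.

(b) For $g\ge5$, replace one component of the base of the Petersen cover by a curve of genus $g-5$, covered trivially. The graph does not change, so Example~\ref{ex:pet} applies. For $g\le4$ use Theorem C.
\end{proof}

\subsection{Remaining questions}

Condition (d) of Theorem A concerns finitely many vector configurations, but we have not listed the graphs that satisfy it. For the Torelli map every graph of genus at most $8$ has an integral metric \cite{AB,A+}, and Example~\ref{ex:pet} shows that the Prym case behaves differently. Such a list would be the main step in extending Theorem C to $g=6,7,8$.

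\end{document}
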